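\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\tot}{\operatorname{tot}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\wav}{\overline{w}}

\title{A Short Proof of Optimal Backlog in the\\ Vanilla Multi-Processor Cup Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $p$-processor cup game, a filler repeatedly pours up to $p$ units of water
into $n$ cups, at most one unit per cup, and an emptier responds by taking up to
one unit out of each of $p$ cups. Kuszmaul (SODA 2020) proved that always
choosing the $p$ fullest cups keeps every fill at $O(\log n)$, and that the
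filler can force a fill of $\Omega(\log(n-p))$.

We give a short proof of this theorem. The upper bound comes from one explicit
invariant and one induction. The proof also gives the exact answer: for all
$1\le p<n$, the optimal backlog is $H_p+H_{n-p}-1$, where $H_r$ is the $r$-th
harmonic number.
\end{abstract}

\section{Introduction}

The \defn{$p$-processor cup game} is played on $n$ cups that start out empty.
A step consists of two moves. First the \defn{filler} adds water, at most $1$
unit to any one cup and at most $p$ units in all. Then the \defn{emptier} selects
$p$ different cups and takes at most $1$ unit out of each. The \defn{backlog} is
the largest amount of water in a cup, and the emptier wants to keep it small.

The game models $n$ tasks that share $p$ processors. Water is unfinished work,
and the selected cups must be different because a task cannot run on two
processors at once. The obvious scheduler is the \defn{greedy algorithm}, which
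selects the $p$ fullest cups and takes as much from them as the rules allow.

For $p=1$, a short induction shows that greedy has backlog $O(\log n)$
\cite{Adler,DS}. The same bound for general $p$ is the main theorem of
Kuszmaul~\cite{K20}, and its proof is much longer. It first analyzes a truncated
game to show that the backlog is finite. It then proves invariants for
``skewed averages'' that are defined through an unknown supremum over all plays.
Finally it bounds that supremum by a separate study of record-setting steps.

\paragraph{Our results: one invariant, and the exact backlog.}
We write down numbers $w_1>\cdots>w_n=0$ and show by induction that, under
greedy, no $k$ cups ever hold more than $w_1+\cdots+w_k$ units. Taking $k=1$
bounds the backlog by
\[
  w_1=H_p+H_{n-p}-1\le 2\ln n .
\]
This is the whole analysis of greedy. It takes about a page and uses no earlier
result.

We also give a filling strategy that comes arbitrarily close to $w_1$ against
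every emptier. This recovers the $\Omega(\log(n-p))$ lower bound of~\cite{K20}
and strengthens it: the optimal backlog is $\Theta(\log n)$ for every $p<n$,
even for $p=n-1$. The second result of~\cite{K20}, on randomized emptiers facing
an oblivious filler, is not treated here.

\paragraph{Related work and problem history.}
Multi-processor scheduling of this kind goes back to Liu~\cite{Liu}. Harmonic
bounds for a single processor are due to Dietz and Sleator~\cite{DS}, whose
emptier drains a cup completely, and to Adler et al.~\cite{Adler}. Bender,
Farach-Colton and Kuszmaul~\cite{BFK} bounded the backlog for $p>1$ with
resource augmentation, and Kuszmaul~\cite{K20} removed the augmentation.
Kuszmaul and Narayanan~\cite{KN} later proved that greedy is an exactly optimal
emptier, by an argument that does not compute its backlog. We have not seen the
value $H_p+H_{n-p}-1$ stated for $p>1$. Im, Moseley and Zhou~\cite{IMZ} study a
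matroid version of the game; we were unable to consult their paper and make no
comparison with it.

The argument closest to ours is the $O(n)$ bound of Kuszmaul and
Westover~\cite{KW} for the game in which $p$ may change from step to step. They
bound the water in $k$ cups by combining the invariants for a subset and a
superset of those cups, and our inductive step is a version of theirs. What we
add is a choice of invariant that exploits the fact that $p$ is fixed. Our
filler combines the standard single-processor construction with the anchor sets
and anchor swapping of~\cite{K20,KW}. Appendix~\ref{app:compare} describes the
relation to the earlier upper bounds in more detail.

\paragraph{Paper outline.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:overview} states the
theorem and explains the ideas. Section~\ref{sec:greedy} contains the proofs.

\section{Preliminaries}\label{sec:prelim}

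We assume $1\le p<n$, since for $p=n$ greedy leaves all cups empty after every
step. A \defn{state} $S$ gives each cup a non-negative fill. For a set $X$ of
cups, $\tot_X(S)$ and $\av_X(S)$ are the total and the average fill of $X$. The
state at the end of step $t$ is $S_t$, and $I_t$ is the state between the two
moves of that step. Backlog is measured in the states $S_t$. Greedy selects $p$
fullest cups of $I_t$, breaking ties arbitrarily, and lowers each selected fill
$y$ to $\max(y-1,0)$.

Let $H_r=1+\frac12+\cdots+\frac1r$, with $H_0=0$. For $r\ge1$,
\begin{equation}\label{eq:harmonic}
  \frac{H_0+H_1+\cdots+H_{r-1}}{r}
  =\frac1r\sum_{i=1}^{r}\frac{r-i}{i}=H_r-1 .
\end{equation}

\section{Technical Overview}\label{sec:overview}

\begin{theorem}\label{thm:main}
Let $1\le p<n$ and $\beta=H_p+H_{n-p}-1$. In the $p$-processor cup game on $n$
cups, the backlog of the greedy algorithm never exceeds $\beta$. Conversely, for
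every $B<\beta$, the filler has an adaptive strategy that forces a backlog
greater than $B$ against every emptier.
\end{theorem}

Since $\ln(n/2)\le\max(H_p,H_{n-p})\le\beta\le 2\ln n$, this contains both the
$O(\log n)$ upper bound and the $\Omega(\log(n-p))$ lower bound of~\cite{K20}.

\paragraph{The upper bound.}
We want to maintain that any $k$ cups hold at most $w_1+\cdots+w_k$. Let $E$ be
the set of cups selected in some step, and ignore for now that cups can run dry.
Then neither a subset nor a superset of $E$ can gain water in that step. So if a
set $X$ breaks the invariant, the sets $X\cap E$ and $X\cup E$ still obey it.
This forces $X\setminus E$ to be rather full and $E\setminus X$ to be rather
empty. Greedy, however, never leaves a selected cup more than one unit below an
unselected cup. We reach a contradiction provided the $w_i$ fall fast enough
between the ranks $|X\cap E|$ and $|X\cup E|$.

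\emph{These two ranks always lie on opposite sides of $p$.} Hence the $w_i$ need
to fall steeply only near rank $p$. It suffices to take the differences
$w_i-w_{i+1}$ to be
\[
  \tfrac1p,\ \ldots,\ \tfrac13,\ \tfrac12,\ 1,\ \tfrac12,\ \tfrac13,\ \ldots,\
  \tfrac1{n-p},
\]
and these add up to $\beta$.

\paragraph{The lower bound.}
The filler can simulate a single-processor game in two ways. It can pour a full
unit into each of $p-1$ cups and play on the remaining $n-p+1$. It can also
restrict attention to $p+1$ cups and play upside down, with the empty space
below height $B$ in the role of water. The first simulation accounts for the
term $H_{n-p}$ and the second for $H_p$.

\section{Analysis of the Greedy Algorithm}\label{sec:greedy}

Define the \defn{profile} $w_1,\ldots,w_n$ by
\[
  w_i=\begin{cases}
    H_{n-p}+H_{p+1-i}-1 & \text{if } 1\le i\le p+1,\\
    H_{n-p}-H_{i-p}     & \text{if } p\le i\le n.
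  \end{cases}
\]
The two formulas agree at $i=p$ and $i=p+1$. The profile decreases from
$w_1=\beta$ to $w_n=0$. Let $W_k=w_1+\cdots+w_k$, with $W_0=0$. For $a<b$, let
\[
  \wav(a,b)=\frac{W_b-W_a}{b-a}
\]
be the average of $w_{a+1},\ldots,w_b$.

Lemma~\ref{lem:gap} says that adjacent blocks of the profile have averages at
least one unit apart whenever their union includes the ranks $p$ and $p+1$.

\begin{lemma}\label{lem:gap}
If $0\le j<k<m\le n$ and $j<p<m$, then $\wav(j,k)\ge\wav(k,m)+1$.
\end{lemma}

Lemma~\ref{lem:invariant} is the invariant. Its case $|X|=1$ is the upper bound
in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:invariant}
If the emptier is greedy, then $\tot_X(S_t)\le W_{|X|}$ for every $t\ge0$ and
every set $X$ of cups.
\end{lemma}

We prove these lemmas in Subsections~\ref{sec:gap} and~\ref{sec:invariant}. The
lower bound, which is independent of them, is in Subsection~\ref{sec:lower}.

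\subsection{Proof of Lemma~\ref{lem:gap}}\label{sec:gap}

If $k\le p$, then
\[
  \wav(j,k)\ \ge\ w_k\ =\ \wav(k,p+1)+1\ \ge\ \wav(k,m)+1 .
\]
If $k>p$, then
\[
  \wav(j,k)\ \ge\ \wav(p-1,k)\ =\ w_{k+1}+1\ \ge\ \wav(k,m)+1 .
\]
The two equalities are \eqref{eq:harmonic}, with $r=p+1-k$ and $r=k+1-p$
respectively. The inequalities hold because the profile decreases, $m\ge p+1$
and $j\le p-1$. \qed

\subsection{Proof of Lemma~\ref{lem:invariant}}\label{sec:invariant}

The claim holds for $t=0$. Assume it for $t-1$, and let $E$ be the set of $p$
cups selected in step $t$. Two kinds of sets cannot gain water during the step,
and so satisfy the claim in $S_t$:
\begin{itemize}
\item[(a)] Subsets of $E$. A selected cup receives at most one unit, and then
  either loses one unit or becomes empty.
\item[(b)] Supersets of $E$, provided that every cup of $E$ holds at least one
  unit in $I_t$. Such a set receives at most $p$ units and loses exactly $p$.
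\end{itemize}

Suppose that $\tot_X(S_t)>W_{|X|}$ for some $X$. We may assume that no cup of
$X$ is empty in $S_t$, because dropping an empty cup preserves the violation.
Then $X\not\subseteq E$ by (a). Also $E\not\subseteq X$, since otherwise no cup
of $E$ would end up empty and (b) would apply to $X$. Therefore the sizes
\[
  j=|X\cap E|,\qquad k=|X|,\qquad m=|X\cup E|
\]
satisfy $j<k<m$ and $j<p<m$.

By (a), the set $X\cap E$ holds at most $W_j$ in $S_t$. So the $k-j$ cups of
$X\setminus E$ hold more than $W_k-W_j$, and Lemma~\ref{lem:gap} gives
\[
  \av_{X\setminus E}(S_t)\ >\ \wav(j,k)\ \ge\ \wav(k,m)+1 .
\]
Greedy passed over the cups of $X\setminus E$, so every cup of $E$ holds more
than $\wav(k,m)+1\ge1$ in $I_t$. Thus (b) applies to $X\cup E$, and every cup of
$E$ holds more than $\wav(k,m)$ in $S_t$. But then
\[
  \tot_{X\cup E}(S_t)=\tot_X(S_t)+\tot_{E\setminus X}(S_t)
  \ >\ W_k+(m-k)\,\wav(k,m)\ =\ W_m ,
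\]
which contradicts (b). \qed

\subsection{A lower bound of $H_p+H_{n-p}-1$}\label{sec:lower}

The following proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:lower}
For every $B<\beta$, the filler has an adaptive strategy that forces a backlog
greater than $B$ within finitely many steps, whatever the emptier does.
\end{proposition}

We start from the standard single-processor construction (see
\cite{Adler,DS,K20}), stopped when two cups remain.

\begin{lemma}\label{lem:pair}
Let $r\ge1$ and $\epsilon>0$. In the $1$-processor game on $r+1$ cups, starting
from any state and pouring exactly one unit per step, the filler can force two
cups to hold at least $2H_r-1-\epsilon$ in total.
\end{lemma}

\begin{proof}
Suppose that $r$ of the cups hold at least $a$ each, where $0\le a<1$. This is
true initially with $a=0$. Let $d=(1-a)/(r+1)$. The filler pours $d$ into each
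of these cups and $a+d$ into the remaining cup, one unit in all. Every cup now
holds at least $a+d$, and $r$ of them still do after the emptier moves. This
multiplies $1-a$ by $r/(r+1)$, so repeating it yields $r$ cups with at least
$1-\epsilon/2$ each. If $r=1$ we are done.

Otherwise call these $r$ cups \defn{live}. While there are $s\ge3$ live cups,
the filler pours $1/s$ into each and then retires one of them, namely the
emptier's selection if it is live, and any live cup if not. Each of the last two
live cups holds at least
$1-\frac\epsilon2+\sum_{s=3}^{r}\frac1s=H_r-\frac12-\frac\epsilon2$.
\end{proof}

The next two lemmas are the two simulations of this game. The first adds two
full cups to a set.

\begin{lemma}\label{lem:add}
Let $\epsilon>0$. From any state $S$ and any set $A$ of $p-1$ cups, the filler
can reach a state $S'$ in which some set $U$ of $p+1$ cups satisfies
\[
  \tot_U(S')\ge\tot_A(S)+2H_{n-p}-1-\epsilon .
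\]
\end{lemma}

\begin{proof}
In each step the filler pours one unit into every cup of $A$, so that none of
them loses water. The emptier selects at least one cup outside $A$. Designate
one such selection, and call any other selections outside $A$ \defn{extra}. The
filler pretends that extra selections remove nothing. The pretended fills of the
$n-p+1$ cups outside $A$ then follow the rules of the $1$-processor game. Using
its remaining unit per step, the filler applies Lemma~\ref{lem:pair} and obtains
a pair $Z$ with pretended total at least $2H_{n-p}-1-\epsilon$.

Suppose that there were $e$ extra selections altogether. The true total of $Z$
is at most $e$ below its pretended total. Each extra selection left a cup of $A$
unselected, so $A$ has gained at least $e$. Take $U=A\cup Z$.
\end{proof}

The second discards two cups that are far below height $B$.

\begin{lemma}\label{lem:drop}
Let $\epsilon>0$. From any state $S$ with backlog at most $B$ and any set $U$ of
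$p+1$ cups, the filler can either force a backlog greater than $B$, or reach a
state $S'$ in which some set $A$ of $p-1$ cups satisfies
\[
  \tot_A(S')\ge\tot_U(S)-2B+2H_p-1-\epsilon .
\]
\end{lemma}

\begin{proof}
Assume that the backlog stays at most $B$. In each step the emptier leaves at
least one cup of $U$ unselected. Designate one such cup. The filler pretends that
each of the other $p$ cups of $U$ loses exactly one unit. Pretended fills may be
negative, but they never exceed the true fills. Define the \defn{headroom} of a
cup in $U$ to be $B$ minus its pretended fill. Headrooms are non-negative at the
end of every step.

Given numbers $b_i\ge0$ with $\sum_{i\in U}b_i=1$, the filler may pour $1-b_i$
into each cup $i\in U$, which is $p$ units in all. Over such a step, the headroom
of cup $i$ changes by $b_i-1$ if $i$ is designated and by $b_i$ otherwise. So the
headrooms follow the rules of the $1$-processor game on $p+1$ cups. By
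Lemma~\ref{lem:pair}, the filler obtains a pair $Z$ with total headroom at least
$2H_p-1-\epsilon$, that is, with pretended total at most $2B-(2H_p-1-\epsilon)$.
The pretended total of $U$ still equals $\tot_U(S)$. Take $A=U\setminus Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\epsilon=(\beta-B)/2$. Starting with any set $A$ of $p-1$ cups, the filler
plays in rounds, each of which applies Lemma~\ref{lem:add} and then
Lemma~\ref{lem:drop}. Unless the backlog exceeds $B$, a round replaces $A$ by a
set of $p-1$ cups whose total is larger by at least
\[
  (2H_{n-p}-1-\epsilon)+(2H_p-1-\epsilon-2B)=\beta-B>0 .
\]
This can happen only finitely often, because $p-1$ cups hold at most $(p-1)B$
while the backlog is at most $B$.
\end{proof}

Lemma~\ref{lem:drop} is needed only for the exact value. If each round simply
discards any two cups of $U$, the same argument works for every
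$B<H_{n-p}-\frac12$, which is already the $\Omega(\log(n-p))$ bound
of~\cite{K20}.

\appendix
\section{Comparison with Earlier Analyses}\label{app:compare}

For $p=1$ the profile is $w_i=H_{n-1}-H_{i-1}$, and Lemma~\ref{lem:invariant}
becomes a form of the classical harmonic invariant on the $k$ fullest cups
\cite{Adler,DS}.

In the variable-processor game, Kuszmaul and Westover~\cite{KW} prove that $k$
cups hold at most $k(2n-k)$, which corresponds to a linear profile. When $p$
varies, the inequality of Lemma~\ref{lem:gap} is needed around every rank, so the
profile must fall by a constant at every rank. When $p$ is fixed it is needed
only around rank $p$, and harmonic differences are enough.

Each half of our profile has a counterpart in~\cite{K20}. The ranks after $p$
correspond to the harmonic tails in the invariants for skewed averages. On the
ranks $1,\ldots,p+1$, the profile meets with equality the constraints derived
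there for record-setting steps, which say that a cup is at most one unit above
the average of the later cups among these ranks. In~\cite{K20} the two halves are
proved by different arguments and are linked through the unknown supremum, which
must first be shown to be finite. Joining them into one explicit sequence removes
the need for the supremum, the truncated game, the skewed averages and the
record-setting steps.

\end{document}
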